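\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{exple}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Hasse principles for products of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hasse principle for direct summands of Chow motives fails for a product of two quadrics over $\Q$, for a summand of rank $4$. For Rost motives it holds in every product of quadrics over every number field. The obstruction lies in algebraic cobordism. Over a number field with at most one real embedding, a Hasse principle for cobordism classes decides when one quadratic form is isotropic over the function field of another.
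\end{abstract}

\maketitle

\section{Introduction}

A central problem in the algebraic theory of quadratic forms is to decide when a form $q$ over a field $F$ becomes isotropic over the function field $F(p)$ of another form $p$; see \cite{Ho95}, \cite{IK}, \cite{KM}, \cite{Vi04}. In motivic terms this is a question about the product of the two quadrics $P$ and $Q$: the form $q_{F(p)}$ is isotropic if and only if the Chow motive $M(P)$ splits off from $M(P\times Q)$. Throughout, Chow motives have coefficients in $\F_2$.

Over a number field one hopes to answer such questions by passing to the completions, as in the Hasse--Minkowski theorem. Borovoi, Semenov and Zhykhovich \cite{BSZ} proved a Hasse principle for binary summands of the motive of one quadric, and showed that the indecomposable ones are twists of Rost motives. Isomorphisms between motives of quadrics over number fields were studied by Hoffmann \cite{Ho15}. In this article we consider products of quadrics.

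For products the local summands have to be matched with each other. For instance, the product of two anisotropic conics with disjoint ramification has an indecomposable motive, although at each place it has a summand which is geometrically $\F_2\oplus\F_2(1)$. We therefore impose the strongest natural local hypothesis. A cycle class over $\ov F$ is \emph{locally rational} if it is defined over $F_v$ for every place $v$ and every $F$-embedding $\ov F\to\ov{F_v}$. A motive $N$ is a \emph{local summand} of a motive $M$ if there are locally rational morphisms $N_{\ov F}\to M_{\ov F}\to N_{\ov F}$ whose composite is the identity. Thus one pair of correspondences splits off $N$ over all completions at once. Our first result says that even this is not enough.

\begin{mainthm}\label{A}
Let $F$ be a number field with a real embedding. There are $8$-dimensional forms $p,q$ over $F$ and an indecomposable summand $N$ of $M(P)$ of rank $4$ such that
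\begin{enumerate}
\item $N$ is a local summand of $M(P\times Q)$;
\item no direct summand of $M(P\times Q)$ is isomorphic to $N$, even over $\ov F$.
\end{enumerate}
If $F$ has three real embeddings, then for every $n\ge3$ there are also such forms of dimension $2^{n+2}$ in the power $I^n(F)$ of the fundamental ideal.
\end{mainthm}

Over $\Q$ one can take
$$p=\la1,1,1,1,1,1,3,3\ra,\qquad q=\la1,1,1,1,1,1,7,14\ra .$$
There is a locally rational correspondence of multiplicity one from $P$ to $Q$, and yet $q$ stays anisotropic over $\Q(p)$. The forms in $I^n(F)$ are hyperbolic at all finite places, so the failure cannot be attributed to discriminants or Clifford algebras.

For Rost motives, on the other hand, the Hasse principle survives in all products.

\begin{mainthm}\label{B}
Let $X$ be a product of smooth projective quadrics over a number field $F$, and let $R(\pi)$ be the Rost motive of an anisotropic Pfister form $\pi$ over $F$. If $R(\pi)(i)$ is a local summand of $M(X)$, then it is a direct summand of $M(X)$.
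\end{mainthm}

A summand of the motive of an anisotropic quadric has even rank, and by \cite{BSZ} those of rank $2$ are twists of Rost motives. So the rank in Main Theorem~\ref{A} is the smallest possible for such summands.

The reason behind Main Theorem~\ref{A} is the following. An algebraic cycle over $F$ lifts to algebraic cobordism $\Omega$ over $F$. A locally rational cycle lifts over each completion, but these lifts need not be compatible. This suggests a corrected principle, which we prove for $\Q$ and similar fields.

\begin{mainthm}\label{C}
Let $F$ be a number field with at most one real embedding, and let $p,q$ be forms over $F$ with $\dim p\ge3$ and $\dim q\ge 2$. Then $q$ is isotropic over $F(p)$ if and only if the group $\Omega_{\dim P}(\ov P\times\ov Q)$ contains a locally rational class of odd multiplicity.
\end{mainthm}

The proof gives an explicit criterion (Corollary~\ref{list}). By the example above, Main Theorem~\ref{C} is false with Chow groups modulo $2$ in place of $\Omega$. We do not know whether it holds for number fields with several real embeddings.

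Our main external tool is the computation of the cobordism of Rost motives by Vishik and Yagita \cite{VY}. We use it through a connective Morava $K$-theory; for the Morava motives of quadrics see \cite{LS}. The case of height one is close to the way Izhboldin and Karpenko \cite{IK} use the $K$-theory of products of small quadrics in isotropy problems. Proposition~\ref{witt} follows the idea of \cite{BSZ} of approximating a form by a multiple of a Pfister form.

\section{Cycles on quadrics and norm quadrics}\label{cycles}

In this section $F$ is any field of characteristic $0$. Forms are non-degenerate, and the quadric of a form is denoted by the corresponding capital letter. We write $\Ch$ for Chow groups modulo $2$, $\ov X$ for $X_{\ov F}$, and $\la\ ,\ \ra$ for the intersection number. If $X$ is a product of quadrics, then $\Ch(\ov X)$ and $\Omega(\ov X)$ do not change under extensions of algebraically closed fields. A class is \emph{$E$-rational} if it comes from $X_E$, and \emph{rational} if it is $F$-rational. The \emph{multiplicity} of a class of dimension $\dim P$ on $\ov P\times\ov Q$ is its degree over $\ov P$.

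We use the following standard facts; see \cite{EKM}, \cite{Ro}, \cite{Vi04}.

\smallskip\noindent(Q1) The group $\Ch(\ov Q)$ has the basis $h^i,l_i$ with $0\le i\le(\dim Q)/2$, where $h$ is the hyperplane class and $l_i$ is the class of an $i$-dimensional linear subspace. If $\dim Q=2d$, the two rulings have the classes $l_d$ and $l_d+h^d$; either may be called $l_d$. We have $\la h^i,l_i\ra=1$ and $\la h^i,h^j\ra=0$. The Witt index $i_W(q)$ exceeds $i$ if and only if $l_i$ is rational, if and only if some rational class has intersection number $1$ with $h^i$.

\smallskip\noindent(Q2) If $q$ is the sum of $q_0$ and $w$ hyperbolic planes, there are morphisms $\iota\colon M(Q_0)(w)\to M(Q)$ and $\kappa\colon M(Q)\to M(Q_0)(w)$ with $\kappa\iota=1$, $\iota(h^i)=h^{i+w}$ and $\iota(l_i)=l_{i+w}$. The image of $1-\iota\kappa$ is a sum of $2w$ Tate motives.

\smallskip\noindent(Q3) Let $\pi$ be an anisotropic $m$-fold Pfister form, $m\ge1$, and put $r=2^{m-1}-1$. The Rost motive $R(\pi)$ is indecomposable and becomes $\F_2\oplus\F_2(r)$ over $\ov F$. The quadric of $\pi$ has the motive $\bigoplus_{i=0}^{r}R(\pi)(i)$, and the quadric of a subform of codimension one has the motive $\bigoplus_{i=0}^{r-1}R(\pi)(i)$.

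\smallskip
The decompositions in (Q2) and (Q3) exist with integer coefficients. Summands of motives of products of quadrics satisfy the Krull--Schmidt principle, and an endomorphism of an indecomposable one is invertible or nilpotent.

Let $\pi$ be as in (Q3), and let $Y$ be a \emph{norm quadric} of $\pi$, that is, the quadric of a Pfister neighbour of dimension $2^{m-1}+1$. Then $\dim Y=r$, and $R(\pi)$ is a summand of $M(Y)$. Let $X$ be a product of quadrics. For $a\in\Ch(\ov X\times\ov Y)$ we write $a_0\in\Ch(\ov X)$ for its restriction to a point of $\ov Y$, and $a_1\in\Ch(\ov X)$ for its push-forward. (For $m=1$ we fix this point, and hence an embedding $F(Y)\subset\ov F$.) By spreading out, every $F(Y)$-rational class on $\ov X$ equals $a_0$ for some rational $a$.

If $a,b$ are rational and homogeneous with $\dim a+\dim b=\dim X+r$, then
\begin{equation}\label{sym}
\la a_0,b_1\ra=\la a_1,b_0\ra .
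\end{equation}
Indeed, composing $a$ and $b$ along $X$ gives an endomorphism of $M(Y)$. The two numbers are the multiplicities of this endomorphism and of its transpose. Each of them is $1$ exactly when the induced endomorphism of $R(\pi)$ is invertible.

\begin{lem}\label{parity}
Let $m\ge2$. Let $a\in\Ch(\ov Q\times\ov Y)$ be rational and homogeneous with $a_0=l_j$. Put $x=\dim q-2j-1$ and $x^*=2^m-x$.
\begin{enumerate}
\item If $\dim q_\an<\min(x,x^*)$, then $a_1=0$.
\item If $q_\an$ is a neighbour of $\pi$ and $\dim q_\an>\max(x,x^*)$, then $a_1\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The codimension of $a_1$ is $i=(\dim q-1-x^*)/2$, and we may assume $i\ge0$. The hypothesis says that $i_W(q)>\max(i,j)$. So $l_j$ and all $z\in\Ch_i(\ov Q)$ are rational. The class $a-l_j\times1$ has restriction $0$ and, as $r>0$, push-forward $a_1$. Applying \eqref{sym} to this class and $z\times 1$ gives $\la a_1,z\ra=0$ for all $z$.

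(2) Here $w=i_W(q)\le j$. On the quadric of $q_\an$ the class $h^{j-w}$ is represented by the quadric of a subform of dimension $(\dim q_\an+x+1)/2>2^{m-1}$. This subform is a neighbour of $\pi$, so its quadric admits a rational map to $Y$. Applying $\iota$ to the graph, we obtain a rational class $b$ on $\ov Q\times \ov Y$ with $b_1=h^j$. By \eqref{sym} we have $\la a_1,b_0\ra=\la l_j,h^j\ra=1$.
\end{proof}

\begin{cor}\label{partner}
Let $p,q$ be neighbours of $\pi$, where $m\ge2$. If $f\in\Ch_{\dim P}(\ov P\times\ov Q)$ is rational of multiplicity one, then $f_*(h^{\dim P-r})=h^{\dim Q-r}$.
\end{cor}

\begin{proof}
Take for $Y$ an $r$-dimensional plane section of $P$, and for $a$ the restriction of $f$ to $Y\times Q$. Then $a_0=l_0$ and $a_1=f_*(h^{\dim P-r})$. By Lemma~\ref{parity}(2) the class $a_1$ is non-zero. It is rational and $q$ is anisotropic, so it is a power of $h$.
\end{proof}

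\section{Construction of some quadratic forms}\label{forms}

In this section $F$ is a number field. We use the Hasse--Minkowski theorem in the form
\begin{equation}\label{hm}
\dim q_\an=\max_v\ \dim(q_v)_\an .
\end{equation}
At a finite place an anisotropic form has dimension at most $4$. There is exactly one of dimension $4$; it is a Pfister form, and every quadratic field extension splits it. By the Chebotarev theorem, locally rational classes are Galois invariant.

\begin{prop}\label{witt}
Let $\pi$ be an anisotropic $m$-fold Pfister form over $F$ with norm quadric $Y$. If there is a locally rational $a\in\Ch(\ov Q\times\ov Y)$ with $a_0=l_j$, then $i_W(q_{F(Y)})>j$.
\end{prop}

\begin{proof}
If $m=1$, then $l_j$ is rational over all completions of the number field $F(Y)$, and \eqref{hm} applies. Let $m\ge2$. We may assume that $a$ is homogeneous. Define $x,x^*$ as in Lemma~\ref{parity}. Over any field, $l_j$ is rational if and only if $\dim q_\an<x$. Put $\ve=0$ if $a_1=0$, and $\ve=1$ otherwise. We shall find a form $\varphi$ with $\dim\varphi\equiv\ve\pmod 2$ such that, in the Witt ring,
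\begin{equation}\label{close}
\dim\,(q_v-\pi_v\varphi_v)_\an<x\quad\text{for all }v .
\end{equation}
By \eqref{hm} this proves the proposition, since $\pi$ is hyperbolic over $F(Y)$.

\smallskip\noindent\emph{1st case: $\pi_v$ is hyperbolic.} Then $Y$ has an $F_v$-point, so $l_j=a_0$ is $F_v$-rational. Thus \eqref{close} holds for every $\varphi$.

\smallskip\noindent\emph{2nd case: $v$ is finite and $\pi_v$ is anisotropic.} Then $m=2$, and $\pi_v\varphi_v=\ve\pi_v$ whenever $\dim\varphi\equiv\ve$. If $x\ge4$, then \eqref{close} holds because $\dim q\not\equiv x\pmod 2$. Let $x\le3$. If $\dim q$ is even and $\disc q_v\ne1$, then $q_v-\ve\pi_v$ and $q_{F_v(Y)}$ both have a binary anisotropic part. Since $l_j$ is $F_v(Y)$-rational, we get $2<x$, as required. Otherwise $q_v-\delta\pi_v$ is split for some $\delta\in\{0,1\}$. Part (1) of Lemma~\ref{parity} applies if $\delta=0$, and part (2) applies if $\delta=1$. Hence $\delta=\ve$, and \eqref{close} holds.

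\smallskip\noindent\emph{3rd case: $v$ is real and $\pi_v=2^m\la1\ra$.} Let $s$ be the signature of $q_v$. We claim that there is an integer $k_v\equiv\ve\pmod2$ with $|s-2^mk_v|<x$.

Let $K_t$ be the function field of $2^t\la1\ra$ over $F_v$. The form $2^{t-1}\la1\ra$ stays anisotropic over $K_t$. So $\dim(q_{K_t})_\an$ is the distance from $s$ to $2^t\Z$. As $l_j$ is $K_m$-rational, there is an integer $k$ with $|s-2^mk|<x$. If $k+1$ or $k-1$ has the same property, the claim follows. If not, then $s'=|s-2^mk|$ satisfies $s'\le x^*$, and $s'<\min(x,x^*)$ by parity. Over $K_{m+1}$ the form $\pi$ is anisotropic. Over this field $q_\an$ has dimension $s'$ if $k$ is even, and it is a neighbour of $\pi$ of dimension $2^m-s'>\max(x,x^*)$ if $k$ is odd. Lemma~\ref{parity} gives $k\equiv\ve$, which proves the claim.

\smallskip
By weak approximation there is a diagonal form $\varphi$ of dimension $\equiv\ve\pmod 2$ with signature $k_v$ at each place of the 3rd case. It satisfies \eqref{close}.
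\end{proof}

We now construct the forms for Main Theorem~\ref{A}. Let $n\ge1$. We call two forms $p,q$ of dimension $2^{n+2}$ a \emph{pair of height $n$} if $p$ is divisible by an $n$-fold Pfister form, every place $z$ has one of the following types, and the types (A), (B$'$) and (C) all occur.
\begin{itemize}
\item[(A)] $p_z$ and $q_z$ are similar to one anisotropic Pfister form.
\item[(B)] $p_z$ is hyperbolic and $q_z$ is isotropic. We speak of type (B$'$) if, in addition, $(q_z)_\an$ is similar to an $(n+1)$-fold Pfister form.
\item[(C)] $(p_z)_\an$ is similar to an $(n+1)$-fold Pfister form $\tau$, the form $(q_z)_\an$ is similar to an $n$-fold Pfister form $\sigma$, and $\tau$ is hyperbolic over $F_z(\sigma)$.
\end{itemize}

\begin{prop}\label{pairs}
If $F$ has a real embedding, there is a pair of height $1$ over $F$. If $F$ has three real embeddings, then for every $n\ge3$ there is a pair of height $n$ in $I^n(F)$.
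\end{prop}

\begin{proof}
Choose distinct finite places $u,u',v$. Choose a totally positive $\delta\in F^*$ which is a square at $v$ and a non-square at $u$ and $u'$. By \cite[Theorem 72:1]{OM} we may change the Hasse invariant of an $8$-dimensional form at any two finite places and keep all its other invariants. Let $p$ be obtained from $8\la1\ra$ by changes at $u,u'$. Let $q$ be obtained from $7\la1\ra\perp\la\delta\ra$ by changes at $u,v$. The real places have type (A), the places $u,u'$ have type (C), the place $v$ has type (B$'$), and all others have type (B). The anisotropic form $p$ becomes hyperbolic over a totally imaginary quadratic extension in which $u,u'$ do not split. Hence it is divisible by a $1$-fold Pfister form.

Now let $u,v,w$ be distinct real places. For each of them, say $z$, choose $a_z\in F^*$ which is positive at $z$ and negative at all other real places. Put $\rho_z^k=\la1,a_z\ra\otimes2^{k-1}\la1\ra$ and
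$$p=(\rho_u^{n+1}\perp\rho_w^{n+2})_\an,\qquad q=(\rho_u^{n}\perp\rho_v^{n+1}\perp\rho_w^{n+2})_\an .$$
Both forms are hyperbolic outside $\{u,v,w\}$, and have dimension $2^{n+2}$ by \eqref{hm}. The places $u,v,w$ have the types (C), (B$'$), (A). Finally, the anisotropic part of a multiple of the Pfister form $2^n\la1\ra$ is again such a multiple.
\end{proof}

\section{The results of Vishik and Yagita}\label{cobordism}

In this section $F$ is any field of characteristic $0$. Let $\Omega$ be algebraic cobordism \cite{LM} and $\LL$ the Lazard ring, both graded by dimension. Fix $n\ge1$ and put $e=2^n-1$. Let $J\subset\LL$ be the ideal $(2,v_1,\dots,v_{n-1})$, where $\dim v_i=2^i-1$.

\begin{prop}[{\cite[Corollary 2.8 and Theorem 3.5]{VY}}]\label{vy}
Decompositions of integral Chow motives lift to cobordism motives. If $R$ is the Rost motive of an anisotropic $(n+1)$-fold Pfister form, then $\Omega(\ov R)$ has an $\LL$-basis in which the image of $\Omega(R)$ is $\LL\oplus J$.
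\end{prop}

The class of an $e$-dimensional quadric has additive characteristic number $2(e+2)-2^{e+1}\equiv2\pmod4$. So it is a member of a system of polynomial generators of $\LL\otimes\Z_{(2)}$. Sending it to $t$ and the other generators to $0$ defines a graded homomorphism $\LL\to\F_2[t]$ with $\dim t=e$. This homomorphism kills $J$. Put
$$k(\ov X)=\Omega(\ov X)\otimes_\LL\F_2[t].$$
Then $k(\ov X)/t=\Ch(\ov X)$. For a quadric the classes $h^i,l_i$ form a basis of $\Omega(\ov Q)$, and hence of $k(\ov Q)$. For products of quadrics the K\"unneth formula holds.

\begin{lem}\label{coord}
Assume that $q_\an$ is similar to an $(n+1)$-fold Pfister form or to a subform of codimension one in it. Then for $i\ge i_W(q)$ the $l_i$-coordinate of every rational class in $\Omega(\ov Q)$ vanishes in $\F_2[t]$.
\end{lem}

\begin{proof}
Put $w=i_W(q)$ and $b=[\dim q/2]$. By (Q2) and (Q3), $M(Q)$ is a sum of $2w$ Tate motives and $b-w$ twists of the Rost motive. By Proposition~\ref{vy} the rational classes span a direct summand of $k(\ov Q)$ of rank $b+w$. This summand contains the $b+w$ basis elements $h^0,\dots,h^{b-1},l_0,\dots,l_{w-1}$. So it is spanned by them.
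\end{proof}

The next proposition is our obstruction.

\begin{prop}\label{obstr}
Let $\dim Q=2d$. Let $y\in\Omega(\ov P\times\ov Q)$ be homogeneous, and assume that its image $f\in\Ch(\ov P\times\ov Q)$ satisfies $f_*(h^i)=h^d$ for some $i\le(\dim P)/2$. Let $K_1,K_2$ be extensions of $F$ such that
\begin{enumerate}
\item over $K_1$ the form $p_\an$ is similar to an $(n+1)$-fold Pfister form or to a subform of codimension one in it, and $i\ge i_W(p)$;
\item over $K_2$ the form $p$ is split and $q_\an$ is similar to an $(n+1)$-fold Pfister form.
\end{enumerate}
Then $y$ is not rational over both $K_1$ and $K_2$.
\end{prop}

\begin{proof}
Assume that it is. Write $y=\sum_a l_a\times y_a+\sum_a h^a\times y'_a$. By (Q1) the image of $y_i$ in $\Ch(\ov Q)$ is $f_*(h^i)=h^d$. By homogeneity, in $k(\ov Q)$ we have
$$y_i=h^d+\sum_{s\ge1}c_s\,t^s\,l_{d-se},\qquad c_s\in\F_2 .$$
Over $K_2$ all classes on $\ov P$ are rational, so $y_i$ is $K_2$-rational. The Witt index of $q$ over $K_2$ is $d-e$, so Lemma~\ref{coord} gives $c_1=0$. The product $h^d\cdot h^{d-e}$ is the class of a quadric of dimension $e$, while $l_{d-se}\cdot h^{d-e}=0$ for $s\ge2$. Hence $\la y_i,h^{d-e}\ra=t$.

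Now push $y\cdot(1\times h^{d-e})$ forward to $\ov P$. The result is $K_1$-rational, and its $l_i$-coordinate is $\la y_i,h^{d-e}\ra=t\neq0$. This contradicts Lemma~\ref{coord}.
\end{proof}

\section{Proofs of the main theorems and an application}

\subsection*{Failure of the Hasse principle}

\begin{prop}\label{fake}
Let $p,q$ be a pair of height $n$ over a number field $F$, and put $d=2^{n+1}-1$. Then the class
$$f=1\times l_0+l_d\times h^d\in\Ch_{2d}(\ov P\times\ov Q)$$
of multiplicity one is locally rational, but $q$ is anisotropic over $F(p)$.
\end{prop}

\begin{proof}
Changing the ruling $l_d$ changes $f$ by the rational class $h^d\times h^d$. So the choice of embeddings plays no role.

At a place of type (A) both quadrics are isomorphic to one Pfister quadric. On its square the Rost correspondence $l_d\times1+1\times l_d$ is rational, and its product with $1\times h^d$ is $f$. At a place of type (B) both terms of $f$ are rational.

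Let $z$ have type (C). Since $q_z$ is isotropic, $1\times l_0$ is rational. Let $Z$ be the quadric of $(q_z)_\an$. We claim that $l_d\times1$ is $F_z$-rational on $P\times Z$. The class $l_d$ is rational over $F_z(Z)$. If $n=1$, the claim follows at once, since $\disc p_z=1$. If $n\ge2$, spreading out gives a rational class $l_d\times1+\sum_i h^{d-i}\times c_i$ with $c_i\in\Ch^i(\ov Z)$. Over $F_z(\tau)$ the quadric $P$ is split, so each $c_i$ is rational over this field. By the subform theorem $Z$ stays anisotropic over it. Hence each $c_i$ is a multiple of $h^i$, and the claim follows. Multiplying by the middle power of $h$ on $Z$ and applying $\iota$, we see that $l_d\times h^d$ is $F_z$-rational.

Suppose now that $q$ is isotropic over $F(p)$. A resolution of the graph of a rational map $P\dashrightarrow Q$ gives a rational class $y\in\Omega_{2d}(\ov P\times\ov Q)$. Its image $g$ in $\Ch$ has multiplicity one. Corollary~\ref{partner}, applied at a place of type (A), gives $g_*(h^d)=h^d$. This contradicts Proposition~\ref{obstr} with $i=d$, where $K_1$ and $K_2$ are completions at places of types (C) and (B$'$).
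\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{A}]
Take a pair of height $n$ from Proposition~\ref{pairs}. Put $d=2^{n+1}-1$, $e=2^n-1$ and $e'=2^{n-1}-1$. Let $N$ be the indecomposable summand of $M(P)$ which contains $\F_2(0)$ over $\ov F$.

Since $p$ is divisible by an $n$-fold Pfister form, its first Witt index is at least $2^n$. So $N\oplus N(1)\oplus\dots\oplus N(e)$ is a summand of $M(P)$; see \cite[Lemma 5.2 and Theorem 4.13]{Vi04}. Thus $N$ has rank at most $4$, and $N_{\ov F}$ does not contain $\F_2(e)$. By (Q3), at a place of type (A) the Tate motives of $P$ are joined in pairs $\F_2(i),\F_2(i+d)$. Hence $N_{\ov F}$ contains $\F_2(d)$ and does not contain $\F_2(d+e)$. At a place of type (C) the two copies of $\F_2(d)$ are joined to $\F_2(d-e)$ and $\F_2(d+e)$. It follows that
\begin{equation}\label{shape}
N_{\ov F}\simeq\F_2\oplus\F_2(d-e)\oplus\F_2(d)\oplus\F_2(2d-e).
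\end{equation}

Let $f$ be as in Proposition~\ref{fake}. Composing the diagonal of $P$ with $1\otimes f$ gives a locally rational morphism $M(\ov P)\to M(\ov P\times\ov Q)$. It is a section of the projection, because $f$ has multiplicity one. So $M(P)$, and with it $N$, is a local summand of $M(P\times Q)$.

Suppose that $M$ is a summand of $M(P\times Q)$ with $M_{\ov F}\simeq N_{\ov F}$. Over $E=F(p)$ the quadric $P$ has a point, so $M(Q_E)$ is a summand of $M(P\times Q)_E$. Let $U$ be the indecomposable summand of $M(Q_E)$ which contains $\F_2(0)$ geometrically. Since $\F_2(0)$ occurs only once in $M(\ov P\times\ov Q)$, the Krull--Schmidt principle shows that $U$ is a summand of $M_E$.

By Proposition~\ref{fake} the form $q_E$ is anisotropic, of dimension $2d+2=2^{n+2}$. Vishik's theorem \cite[Theorem 1.3]{Vi11} says that two Tate motives which are joined in the motive of an anisotropic excellent form are joined for every anisotropic form of the same dimension. Hence $U$ contains $\F_2(d)$ geometrically. For a place $z$ of type (C), the extension $F_z(p)$ of $E$ is purely transcendental over $F_z$. Over it the copies of $\F_2(d)$ lie in twists of $R(\sigma)$. So $U$ geometrically contains $\F_2(d)\oplus\F_2(d\pm e')$ for one of the signs. This contradicts \eqref{shape}.
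\end{proof}

\subsection*{Rost motives in products}

\begin{proof}[Proof of Main Theorem~\ref{B}]
Let $X=Q_1\times\dots\times Q_s$, let $Y$ be a norm quadric of $\pi$, and put $E=F(Y)$. Call a class on a product of quadrics \emph{$\pi$-local} if it has the form $a_0$ with $a$ locally rational. Locally rational classes and $E$-rational classes are $\pi$-local. External products of $\pi$-local classes are $\pi$-local, and so are their images under $E$-rational correspondences. To see this, spread the correspondence out over $Y$ and compose over $Y$.

Let $\Pi_k$ be the $E$-rational projector onto the Tate summands of $M(Q_k)_E$. We let it act on the $k$-th factor of $X$ and put $\Pi=\Pi_1\cdots\Pi_s$. Every class in the image of $\Pi$ is $E$-rational. We claim that
\begin{equation}\label{num}
\la u,u'\ra=\la\Pi u,u'\ra\qquad\text{for all $\pi$-local }u,u'\in\Ch(\ov X).
\end{equation}
Since $1-\Pi=\sum_k(1-\Pi_k)\Pi_1\cdots\Pi_{k-1}$, it suffices to show that $\la(1-\Pi_k)u,u'\ra=0$ for homogeneous $\pi$-local classes of complementary dimensions. This is clear if $q_k$ is split over $E$. Otherwise let $w$ be its Witt index over $E$, and let $Z$ be the quadric of its anisotropic part. In the notation of (Q2) we have $1-\Pi_k=\iota\kappa$. Let $\zeta\in\Ch_0(\ov Z)$ be the push-forward of $\kappa u\cdot\iota^tu'$. Then
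$$\la(1-\Pi_k)u,u'\ra=\la\kappa u,\iota^tu'\ra=\deg\zeta .$$
The class $\iota\zeta\in\Ch_w(\ov Q_k)$ is the image of $u\times u'$ under an $E$-rational correspondence, so it is $\pi$-local. If $\deg\zeta=1$, then $\iota\zeta=l_w$, which contradicts Proposition~\ref{witt}. This proves \eqref{num}.

The hypothesis provides locally rational morphisms $a\colon M(\ov Y)(i)\to M(\ov X)$ and $b\colon M(\ov X)\to M(\ov Y)(i)$ whose composite is the Rost projector. Thus $\la a_0,b_1\ra=1$. Choose rational classes $a',b'$, of the same dimensions as $a,b$, with $a'_0=\Pi a_0$ and $b'_0=\Pi b_0$. Then
$$1=\la a_0,b_1\ra=\la a'_0,b_1\ra=\la a'_1,b_0\ra=\la a'_1,b'_0\ra .$$
The second and the fourth equalities are instances of \eqref{num}. The third is \eqref{sym} over a completion at which $\pi$ is anisotropic. So $b'\circ a'$ induces an invertible endomorphism of $R(\pi)(i)$, and $R(\pi)(i)$ is a summand of $M(X)$.
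\end{proof}

\subsection*{Isotropy over function fields}

For small forms $q$ the Chow groups suffice.

\begin{lem}\label{small}
Let $p,q$ be forms of dimension at least $2$ over a number field $F$, with $\dim q\le4$ and with $p$ not a hyperbolic plane. Put $E_v=F_v$ for all $v$, or $E_v=F_v(\rho)$ for all $v$, where $\rho$ is a Pfister form of dimension at least $8$. If a class $f\in\Ch_{\dim P}(\ov P\times\ov Q)$ of multiplicity one is $E_v$-rational for all places and embeddings, then $q$ is isotropic over $F(p)$.
\end{lem}

\begin{proof}
Passing to the function field of $\rho$ keeps anisotropic forms of dimension at most $4$ anisotropic \cite{Ho95}, and it is injective on Brauer groups. So if $\dim p=2$, we can apply \eqref{hm} over $F(p)$. Let $\dim p\ge3$. If $\dim q=2$, then $q$ is isotropic over each $E_v(p)$, hence over each $F_v$, hence over $F$.

If $\dim q=4$, adjoining $\sqrt{\disc q}$ does not affect the isotropy of $q$ over any field. After this extension $Q$ maps rationally to a plane section. So we may assume $\dim q=3$.

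Then $f$ is a Galois invariant divisor class modulo $2$. The Picard group of $\ov P\times\ov Q$ is a permutation module, so $f$ lifts to an invariant divisor class $D$, unique up to twice an invariant class. The obstruction to the rationality of an invariant divisor class lies in the Brauer group. For a product of quadrics it is killed by $2$. So $f$ is rational over an extension $E/F$ if and only if the obstruction of $D$ vanishes in $\Br(E)$. As $\Br(F)\to\prod_v\Br(E_v)$ is injective, $f$ is rational. Springer's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{C}]
The graph of a rational map gives one implication. Conversely, let $y$ be a locally rational class of odd multiplicity, and let $f$ be its image in $\Ch$. Put $E=F(p)$.

By Lemma~\ref{small} we may assume that $q$ is anisotropic of dimension at least $5$. Then $F$ has one real place, and we may take $q$ positive definite. Let $2^{m-1}<\dim q\le2^m$, $r=2^{m-1}-1$ and $\rho=2^m\la1\ra$. The form $q$, and hence $\rho$, is isotropic over $\R(p)$. By the subform theorem $\dim p\le2^m$, and we may take $p$ positive definite. Put
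\begin{equation}\label{compl}
p'=(\rho-p)_\an,\quad q'=(\rho-q)_\an,\quad c=2^m-\dim p,\quad c'=2^m-\dim q .
\end{equation}
The signature of $p'$ is $c$. By \eqref{hm}, either $\dim p'=c$, which means $p\subset\rho$, or $c<\dim p'\le4$. The same holds for $q'$ and $c'$. In particular $\dim q'<\dim q$.

If $p\subset\rho$, then $\rho_E$ is hyperbolic and $q_E$ is isotropic. So assume $c<\dim p'\le4$. Since $\rho$ represents all positive elements of $F$, the subform theorem shows that $\rho_E$ is anisotropic. As $c\le2$, both $p$ and $q$ are neighbours of $\rho$ over $\R$. Corollary~\ref{partner} gives
$$f_*(h^i)=h^j,\qquad\text{where } i=r-c,\quad j=r-c'.$$
At a finite place $v$ the form $\rho$ is hyperbolic. So $l_i$ is rational on $P_v$ if and only if $\dim(p'_v)_\an\le c$, and similarly for $l_j$ on $Q_v$. Since $\la h^i,f^*(l_j)\ra=1$, we get from (Q1) that
\begin{equation}\label{impl}
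\dim(q'_v)_\an\le c'\ \Longrightarrow\ \dim(p'_v)_\an\le c .
\end{equation}
The form $p'$ is indefinite, so it is anisotropic at some finite place $u$. By \eqref{impl} we have $c'<\dim q'\le4$, and $q'$ is indefinite as well.

\smallskip\noindent\emph{1st case: $c=0$ and $\disc p\ne1$.} Here $\dim P=2r$, and $f$ contains the basis element $l_r\times h^j$. It contains no element $l_a\times l_b$, since $p$ is anisotropic over $\R$. Let $\gamma$ be a Galois automorphism which moves $\sqrt{\disc p}$. It adds $h^r\times h^j$ to $l_r\times h^j$. Since $\gamma f=f$, this term must be cancelled. This is possible only if $\dim Q=2r$, the class $f$ contains $h^r\times l_r$, and $\gamma$ moves $\sqrt{\disc q}$. Hence $\dim p=\dim q$ and $\disc p=\disc q$. Moreover $f^*(h^r)=h^r$, so the converse of \eqref{impl} holds too. Thus $p_v$ is hyperbolic if and only if $q_v$ is. It follows that $p$ and $q$ are similar at every place. By Ono's theorem \cite{On} they are similar over $F$, and $q_E$ is isotropic.

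\smallskip\noindent\emph{2nd case: $c>0$ or $\disc p=1$.} Then $\dim p'$ is $3$ or $4$. Since $p_E$ is isotropic, $\rho_E$ contains a subform of $p'_E$ of dimension $(\dim p'+c)/2+1$. If $c>0$, this subform is $p'_E$. If $c=0$, then $p'$ is similar to a $2$-fold Pfister form and the subform is a neighbour of it. In both cases $\rho$ is hyperbolic over $E(p')$.

It suffices to find a subform $q''\subset q'$ such that
\begin{equation}\label{goal}
\dim q''=(\dim q'+c')/2+1\quad\text{and}\quad p'\text{ is isotropic over }F(q'').
\end{equation}
Indeed, $\rho$ is then hyperbolic over $E(q'')$. For dimension reasons $q''$ represents a positive element, which is a value of $\rho$. So $q''_E\subset\rho_E$ by the subform theorem, and
$$\dim(q_E)_\an\le2^m+\dim q'-2\dim q''=\dim q-2 .$$

Assume first that $\dim q'=c'+2$. Over $F(\rho)$ the forms $p,q$ are obtained from $-p',-q'$ by adding hyperbolic planes. Using (Q2), put $f'=\kappa\circ f\circ\iota$. This class on $\ov{P'}\times\ov{Q'}$ is $F_v(\rho)$-rational for all $v$. It satisfies $f'_*(h^{i'})=1$ with $i'=(\dim p'-c)/2-1$. So $f'\cdot(h^{i'}\times1)$ is a correspondence of multiplicity one from $Q'$ to $P'$. By Lemma~\ref{small} the form $q''=q'$ satisfies \eqref{goal}.

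It remains to treat the case $\dim q'=4$, $c'=0$. This is the only step which uses cobordism. Put $\delta'=\disc q'$. Put $\delta=\disc p'$ if $\dim p'=4$, and $\delta=1$ otherwise. Let $H,H'$ be the quaternion algebras of ternary subforms of $p',q'$. Over a field containing $\sqrt\delta$, the form $p'$ is split if $H$ is split, and anisotropic otherwise. The same holds for $q'$, $H'$ and $\delta'$.

We claim that $H\otimes H'$ splits over $L=F(\sqrt\delta,\sqrt{\delta'})$. This can be checked at the places of $L$. At the real places both algebras split, because $p',q'$ are indefinite. At a finite place of even local degree over $F$ both split as well. Let $v$ be a finite place of $F$ which splits completely in $L$. If $H'_v$ is split, then so is $H_v$, by \eqref{impl}. If $H_v$ were split and $H'_v$ were not, then $y$ would contradict Proposition~\ref{obstr} with $n=1$, $d=r$, $K_1=F_u$ and $K_2=F_v$. Hence $H_v\simeq H'_v$, and the claim follows.

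A Brauer class of exponent at most $2$ which splits over $L$ has the form $(\delta,a)+(\delta',a')$; see \cite{Ti}. Write $H\otimes H'$ in this way. Let $D$ be the quaternion algebra in the class of $H\otimes(\delta,a)$, which is also the class of $H'\otimes(\delta',a')$. Let $\psi$ be the pure part of the norm form of $D$. Then $p'$ is isotropic over $F(\sqrt\delta)(\psi)$, and hence over $F(\psi)$. The $4$-dimensional forms $q'$ and $\psi\perp\la\delta'\ra$ have discriminant $\delta'$ and are similar over $F(\sqrt{\delta'})$. By Wadsworth's theorem \cite{Wa} they are similar over $F$. So $q'$ has a subform $q''$ similar to $\psi$, and it satisfies \eqref{goal}.
\end{proof}

The proof shows that each of the conditions below is sufficient and that one of them is necessary. This reduces the isotropy problem to forms of dimension at most $4$, for which Lemma~\ref{small} applies.

\begin{cor}\label{list}
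Let $F$ have exactly one real embedding, let $\dim p\ge3$, and let $q$ be positive definite with $4\le2^{m-1}<\dim q\le2^m$. If $q$ is isotropic over $F(p)$, then $p$ is definite and $\dim p\le2^m$. Let $p$ be positive definite with $\dim p\le 2^m$, and use the notation \eqref{compl}. Then $q$ is isotropic over $F(p)$ if and only if one of the following holds:
\begin{enumerate}
\item $\dim p'=c$;
\item $p$ is similar to $q$;
\item $\dim p'>c$ and $\dim q'>c'$, we have $c>0$ or $\disc p=1$, and some subform $q''\subset q'$ satisfies \eqref{goal}.
\end{enumerate}
\end{cor}

\begin{exple}
Let $F=\Q$, $p=6\la1\ra\perp\la3,3\ra$ and $q=6\la1\ra\perp\la7,14\ra$. Then $\disc p=1$ and $\disc q=2$. The dimensions of the local anisotropic parts are as follows.
$$
\begin{array}{c|ccccc}
 &\infty&2&3&7&\text{other primes}\\ \hline
p&8&4&4&0&0\\
q&8&2&2&4&\le2
\end{array}
$$
The form $p$ is divisible by $\la1,1\ra$, so this is a pair of height $1$. The correspondence $1\times l_0+l_3\times h^3$ is defined over $\R$ and over every $\Q_\ell$. It exhibits $N$ as a local summand of $M(P\times Q)$, and
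$$N_{\ov\Q}\simeq\F_2\oplus\F_2(2)\oplus\F_2(3)\oplus\F_2(5).$$
No lift of this correspondence to cobordism is defined over both $\Q_3$ and $\Q_7$. The form $q$ is anisotropic over $\Q(p)$, and $M(P\times Q)$ has no summand of this shape.
\end{exple}

\end{document}
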